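\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\O{\mathcal O}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Riemann solutions with viscous-capillary profiles\\ for general constitutive laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a material that changes phase, a discontinuity is usually accepted if it is the limit of traveling waves of a model with viscosity and capillarity. Such discontinuities are known to be sufficient to solve the Riemann problem for special constitutive laws, or when viscosity dominates. For general laws and strong capillarity the waves oscillate and overshoot, and they have not been classified. In this paper we prove, without classifying them, that the Riemann problem has an admissible solution for arbitrary data and any ratio of capillarity to viscosity. The result covers nonconvex elasticity with any number of strain components, isothermal fluids with any number of phases, and the Korteweg--de Vries--Burgers equation with any number of inflection points. In the last two cases the solution consists of finitely many waves.
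\end{abstract}

\section{Introduction}

A system of conservation laws usually has too many weak solutions. Gelfand~\cite{Gelfand} proposed to keep only those whose jumps come from traveling waves of a finer model. This rule brings back the physics that was neglected, but it raises a question of existence. Once most jumps have been discarded, it is no longer clear that the remaining ones can connect two given states.

We answer this question for the system
\begin{equation}\label{eq:sys}
\partial_t v-\partial_x u=0,\qquad \partial_t u-\partial_x\sigma(v)=0,\qquad \sigma=\nabla W,
\end{equation}
with the Riemann data $(v,u)(0,x)=(v_\pm,u_\pm)$ for $\pm x>0$. Here $u\in\R^d$ is the velocity, and the strain or specific volume $v$ belongs to an open set $\O\subset\R^d$. The energy $W$ need not be convex, so that \eqref{eq:sys} may change type. Following Slemrod~\cite{Slemrod83} and Truskinovsky~\cite{Trusk}, the finer model is
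\begin{equation}\label{eq:vc}
\partial_t v-\partial_x u=0,\qquad \partial_t u-\partial_x\sigma(v)=\eps\,\partial_x\big(B(v)\partial_x u\big)-\eps^2\partial_{xxx}v .
\end{equation}
We also treat its scalar counterpart, the generalized Korteweg--de Vries--Burgers equation
\begin{equation}\label{eq:kdv}
\partial_t v+\partial_x\sigma(v)=\eps\,\partial_x\big(B(v)\partial_x v\big)+\eps^2\partial_{xxx}v .
\end{equation}
The opposite sign of the dispersion reduces to \eqref{eq:kdv} by changing $x$ and $\sigma$ into $-x$ and $-\sigma$.

Two methods have been used so far. The first one lists the traveling waves and assembles them by hand. It was carried out for trilinear and cubic laws~\cite{AK,JMS,SY}, and for fluxes with one inflection point~\cite{BL,LeFloch}. With two inflection points, non-monotone undercompressive waves appear and the list is already intricate~\cite{BCCL,KC}. The second method is the self-similar regularization of Dafermos~\cite{Daf73}. Slemrod~\cite{Slemrod89} and Fan~\cite{Fan} applied it to two-phase materials, with a viscosity that corresponds to the particular value $B=2$ in \eqref{eq:vc}. Physical viscosity was considered by Tzavaras~\cite{Tz95}, and capillarity by LeFloch and Rohde~\cite{LR} and Joseph and LeFloch~\cite{JL}. These works rest on bounds for the total variation, obtained when viscosity dominates. We know of no existence result for a general law and strong capillarity, even when $d=1$.

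Our first hypothesis concerns the viscosity matrix. For some $\beta>0$,
\begin{equation}\label{H1}
B\ \text{ is locally Lipschitz continuous, and }\ B(v)p\cdot p\ge\beta|p|^2\ \text{ for } v\in\O,\ p\in\R^d .
\end{equation}
The constant $\beta$ may be arbitrarily small. When $d=1$, a viscosity $b(v)$ and a capillarity $\kappa(v)$ lead to the same traveling waves, up to parametrization, as $B=b/\sqrt\kappa$. Hence variable capillarity is included in that case.

Next, we consider two classes of materials. For solids, $d$ is arbitrary and we assume that
\begin{equation}\label{H2}
\begin{array}{l}
\O=\R^d,\quad B \text{ is bounded},\quad W \text{ is real analytic},\quad \displaystyle\lim_{|v|\to\infty}\frac{\sigma(v)\cdot v}{|v|^2}=\infty,\\[8pt]
\text{the solutions $v$ of } \sigma(v)-s^2v=\rho \text{ are isolated, for every } s\in\R,\ \rho\in\R^d .
\end{array}
\end{equation}
For instance, $W$ may be any polynomial of degree at least four whose leading homogeneous part is positive away from the origin and has no nonzero complex critical point. The last condition in \eqref{H2} does exclude energies with a continuous rotational symmetry.

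For fluids and bars, $d=1$ and $\O=(\alpha,\omega)$ is an interval, bounded or not. We assume that
\begin{equation}\label{H3}
\begin{array}{l}
\sigma\in C^1(\O),\ \text{ and each compact subinterval of $\O$ is a finite union}\\
\text{of intervals on which $\sigma'$ is strictly monotone.}
\end{array}
\end{equation}
For \eqref{eq:kdv} nothing more is needed. For \eqref{eq:sys} we must also rule out the vacuum. Denoting by $\sigma(\alpha)$ and $\sigma(\omega)$ the limits of $\sigma$, which may be infinite, we ask that
\begin{equation}\label{H4}
\sigma \text{ increases near $\alpha$ and $\omega$},\quad \sigma(\alpha)<\sigma(\omega),\quad
\int_\alpha\big(\sigma-\sigma(\alpha)\big)=\int^\omega\big(\sigma(\omega)-\sigma\big)=\infty .
\end{equation}
The integral condition is automatic at an end where $\sigma$ is unbounded. The van der Waals law satisfies \eqref{H3}--\eqref{H4} at every temperature. Among the laws $\sigma=-v^{-\gamma}$, hypothesis \eqref{H4} selects $0<\gamma\le1$, which is exactly the range where the classical Riemann solution never contains a vacuum.

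\section{Definitions and main results}

To treat both models at once, we set
\[
\big(a(s),c(s)\big)=(s,s^2)\ \text{ for \eqref{eq:vc}},\qquad \big(a(s),c(s)\big)=(1,s)\ \text{ for \eqref{eq:kdv}} .
\]
A traveling wave $v=\phi((x-st)/\eps)$ with left state $v_l$ then solves
\begin{equation}\label{eq:tw}
\phi''+a(s)B(\phi)\phi'=\sigma(\phi)-\sigma(v_l)-c(s)(\phi-v_l).
\end{equation}

\begin{defi}
A {\bf profile} with speed $s$ from $v_l$ to $v_r$ is a solution $\phi:\R\to\O$ of \eqref{eq:tw} such that $(\phi,\phi')$ tends to $(v_l,0)$ at $-\infty$ and to $(v_r,0)$ at $+\infty$.
\end{defi}

\begin{defi}\label{def:adm}
Let $\sigma(v_r)-\sigma(v_l)=c(s)(v_r-v_l)$. If $a(s)\ne0$, the jump from $v_l$ to $v_r$ with speed $s$ is {\bf admissible} when there are finitely many states $v_l=y_0,y_1,\dots,y_N=v_r$, each joined to the next by a profile with speed $s$. If $a(s)=0$, it is admissible when $v_l$ and $v_r$ belong to a compact connected set, each point of which lies on a solution of \eqref{eq:tw} that stays in a compact subset of $\O$.
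\end{defi}

The case $a(s)=0$ concerns only a stationary jump of \eqref{eq:sys}, for which viscosity drops out of \eqref{eq:tw}. There our requirement is in general weaker than the existence of a profile. Theorem~\ref{th:fluid} shows that a profile does exist in the usual two-phase situation.

\begin{defi}
An {\bf admissible Riemann solution} is a weak solution of \eqref{eq:sys}, or of $\partial_tv+\partial_x\sigma(v)=0$, which depends only on $\xi=x/t$, equals the prescribed states for large $\pm\xi$, has one-sided limits at every $\xi$ with $v(\xi\pm)\in\O$, and has only admissible jumps. When $d=1$, it is a {\bf finite fan} if $\R$ splits into finitely many intervals, on each of which $v$ is either constant, or continuous and strictly monotone with $\sigma'(v(\xi))=c(\xi)$.
\end{defi}

We can now state our results. The data may be large and may lie in the elliptic region.

\begin{theo}[Solids]\label{th:solid}
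Assume \eqref{H1}--\eqref{H2}. For all data $(v_\pm,u_\pm)$, system \eqref{eq:sys} has an admissible Riemann solution. It satisfies
\begin{equation}\label{eq:entropy}
\partial_t\big(\tfrac12|u|^2+W(v)\big)-\partial_x\big(\sigma(v)\cdot u\big)\le0 ,
\end{equation}
and it is constant near each point of continuity where $\xi^2$ is not an eigenvalue of $D^2W(v(\xi))$.
\end{theo}

\begin{theo}[Fluids]\label{th:fluid}
Assume \eqref{H1}, \eqref{H3} and \eqref{H4}. For all $v_\pm\in\O$ and $u_\pm\in\R$, system \eqref{eq:sys} has an admissible Riemann solution which is a finite fan and satisfies \eqref{eq:entropy}.

If moreover $\{\sigma'<0\}$ is an interval that does not contain $v_-$ or $v_+$, then a stationary jump of this solution obeys the equal-area rule and has a profile.
\end{theo}

\begin{theo}[Scalar laws]\label{th:scalar}
Assume \eqref{H1} and \eqref{H3} with $\O=\R$. For all $v_\pm\in\R$, the scalar law has a Riemann solution which is admissible for \eqref{eq:kdv} and is a finite fan. Its values and its profiles lie between
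\[
v_-\qquad\text{and}\qquad v_++\frac{v_+-v_-}{\beta}\sqrt{\frac{\varpi}{2}},
\]
where $\varpi$ is the oscillation of $\sigma'$ between $v_-$ and $v_+$.
\end{theo}

Uniqueness is not to be expected, as it already fails for two phases~\cite{Shearer}. Nor do we claim that these solutions are the limits of solutions of \eqref{eq:vc} or \eqref{eq:kdv} as $\eps\to0$.

\paragraph{Plan of the paper.} In Section~\ref{sec:approx} we let the speed in \eqref{eq:tw} vary slowly, and solve the resulting problem by shooting. This is the regularization of~\cite{Daf73}, in the form used in~\cite{JL,LR,Tz95}. The new point is that a family of monotone energies replaces the bounds on the total variation. In Section~\ref{sec:bounds} these energies confine the solutions to a compact subset of $\O$. Section~\ref{sec:limit} passes to the limit and proves Theorems~\ref{th:solid} and~\ref{th:fluid}, and Section~\ref{sec:scalar} proves Theorem~\ref{th:scalar}.

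\section{Existence of approximate solutions}\label{sec:approx}

For $0<\eps\le1$ we consider the following system, where primes denote derivatives in $\xi$:
\begin{equation}\label{eq:ode}
\eps v'=p,\qquad \eps p'+a(\xi)B(v)p=\sigma(v)-T,\qquad T'=c(\xi)v' .
\end{equation}
When $(a,c)=(\xi,\xi^2)$ it is invariant under $(\xi,p)\mapsto(-\xi,-p)$, so we will often argue for $\xi>0$ only. The residual $r:=\sigma(v)-T$ satisfies
\begin{equation}\label{eq:r}
\eps r'=\big(D\sigma(v)-c\big)p .
\end{equation}
For each fixed state $k$, we define
\[
R_k=T-c\,(v-k),\qquad E_k=\tfrac12|p|^2+R_k\cdot(v-k)+\tfrac c2|v-k|^2-W(v)+W(k).
\]
Differentiation gives
\begin{equation}\label{eq:E}
R_k'=-c'(v-k),\qquad E_k'=-\frac a\eps\,B(v)p\cdot p-\frac{c'}2|v-k|^2 .
\end{equation}
Thus every $E_k$ is nonincreasing where $a\ge0$ and $c'\ge0$, and $E_k=|p|^2/2$ whenever $v=k$. We begin with three properties of \eqref{eq:ode} that hold for both models.

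\begin{lem}[Local estimates]\label{lem:local}
Let $J$ be a bounded interval of length at least $\tau\eps$, on which $|a|$, $|c|$, $|B(v)|$ and $|D\sigma(v)|$ are at most $L$. Then, with $C=C(L,\tau)$,
\[
\int_J|r|\le C\int_J|p|,\qquad \sup_J|p|\le C\sup_J\big(|v|+|r|\big).
\]
\end{lem}

\begin{proof}
Use the variable $\xi/\eps$, and cut $J$ into pieces of length between $h$ and $2h$, where $h=\min\{\tau,1/(4L^2)\}$. Consider one piece. Integrating the second equation in \eqref{eq:ode} against a bump function bounds an average of $r$ by $C\int|p|$. By \eqref{eq:r}, the oscillation of $r$ has the same bound. This gives the first inequality. For the second one, the mean of $p$ has norm at most $2\sup|v|/h$, and its oscillation is at most $2h(L^2\sup|p|+\sup|r|)$.
\end{proof}

\begin{lem}[Decay at large speeds]\label{lem:decay}
There are $S_0\ge1$ and $C,\nu>0$, depending only on $L$ and $\beta$, with the following property. If $S_0\le\xi_0\le\xi$ and $|B(v)|,|D\sigma(v)|\le L$ on $[\xi_0,\xi]$, then
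\[
|p(\xi)|+\frac{|r(\xi)|}{\sqrt{c(\xi)}}\le C\big(|p|+|r|\big)(\xi_0)\,e^{-\nu(\xi-\xi_0)/\eps},\qquad |v(\xi)-v(\xi_0)|\le C\big(|p|+|r|\big)(\xi_0).
\]
\end{lem}

\begin{proof}
For $\xi\ge1$ we have $1\le a\le\sqrt c$. Put $\zeta=r/\sqrt c$ and $\kappa=\beta/(1+L^2)\le1/2$. Then
\[
\eps p'=\sqrt c\,\zeta-aBp,\qquad \eps\zeta'=-\sqrt c\,p+O(c^{-1/2})\big(|p|+|\zeta|\big).
\]
The function $Q=|p|^2+|\zeta|^2-\kappa a c^{-1/2}p\cdot\zeta$ is comparable to $|p|^2+|\zeta|^2$, and
\[
\eps Q'\le-a\big((2\beta-\kappa)|p|^2+\kappa|\zeta|^2-\kappa L|p||\zeta|\big)+Cc^{-1/2}Q\le-\beta|p|^2-\tfrac\kappa2|\zeta|^2+Cc^{-1/2}Q .
\]
Hence $\eps Q'\le-2\nu Q$ for large $\xi$. The bound on $v$ follows by integrating $p/\eps$.
\end{proof}

The next lemma takes the place of a maximum principle. It says that a solution which goes up and comes back has to dissipate energy.

\begin{lem}[Cost of an overshoot]\label{lem:over}
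Suppose that $a\ge a_0>0$ and $c'\ge0$ on $[\xi_0,\infty)$. Let $v$ be a real $C^1$ function on this half-line with a limit at infinity, and let $k\ge\max\{v(\xi_0),v(\infty)\}$. If $(v,p,T)$ solves \eqref{eq:ode}, with $d=1$, on the set $\{v>k\}$, then
\[
(a_0\beta)^2(\sup v-k)_+^2\le2\int_{\{v>k\}}\frac a\eps\,B(v)p^2\,d\xi .
\]
\end{lem}

\begin{proof}
Suppose that $v^*=\sup v>k$, and fix a point where it is attained. For $k<h<v^*$, let $(\xi_h,\xi^h)$ be the component of $\{v>h\}$ that contains this point, and set
\[
Y(h)=\int_{\xi_h}^{\xi^h}\frac a\eps Bp^2\,d\xi>0 .
\]
By \eqref{eq:E}, $\frac12p(\xi_h)^2=E_h(\xi_h)\ge E_h(\xi^h)+Y(h)\ge Y(h)$. For $h<h'$, the area formula gives
\[
Y(h)-Y(h')\ge a_0\beta\int_{\xi_h}^{\xi_{h'}}|p|\,|v'|\,d\xi\ge a_0\beta\int_h^{h'}|p(\xi_j)|\,dj\ge a_0\beta\int_h^{h'}\sqrt{2Y(j)}\,dj .
\]
The nonincreasing function $\sqrt{2Y}$ therefore has derivative at most $-a_0\beta$ almost everywhere. It follows that $\sqrt{2Y(h)}\ge a_0\beta(v^*-h)$, and we let $h\to k$.
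\end{proof}

Until the end of Section~\ref{sec:bounds} we take $(a,c)=(\xi,\xi^2)$. We write $X=v-v_\pm$ for $\pm\xi>0$, and look for a solution of \eqref{eq:ode} on $\R$ such that
\begin{equation}\label{eq:bc}
v(\pm\infty)=v_\pm,\qquad \int_\R X\,d\xi=u_+-u_- .
\end{equation}
The velocity is then given by
\begin{equation}\label{eq:u}
u(\xi)=u_--\xi X(\xi)+\int_{-\infty}^\xi X,\qquad\text{so that}\qquad u'=-\xi v',\quad T'=-\xi u' .
\end{equation}

\begin{defi}
A pair $(\sigma,B)$ is {\bf tame} if $\O=\R^d$, $W\in C^2$, \eqref{H1} holds, and there are $L,M>0$ such that $\sigma(v)=Lv$ and $B(v)=\beta\,{\rm Id}$ for $|v|\ge M$.
\end{defi}

For a tame pair, all solutions of \eqref{eq:ode} are global. By Lemma~\ref{lem:decay} they converge exponentially at $\pm\infty$, which justifies the integrations by parts below. We take $M\ge|v_\pm|$ and measure the solutions by
\[
I=\int_\R\xi^2\Big(|X|^2+\frac1\eps B(v)p\cdot p\Big)d\xi .
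\]

\begin{lem}[A priori estimates]\label{lem:apriori}
Let $(\sigma,B)$ be tame and let $(v,p,T)$ solve \eqref{eq:ode} and \eqref{eq:bc}.
\begin{enumerate}
\item[$(i)$] Suppose that, for some $\lambda\in\R^d$ and $\gamma>0$,
\begin{equation}\label{eq:coer}
W(k)\ge\lambda\cdot k+\gamma|k|-\gamma^{-1}\ \text{ on }\R^d,\qquad |W(k)|+|\sigma(k)|\le\gamma^{-1}\ \text{ if }|k-v_\pm|\le\gamma .
\end{equation}
Then, with $C$ depending only on $\lambda$, $\gamma$ and the data,
\begin{equation}\label{eq:main}
I+\int_\R|X|\le C\Big(1+|T(0)|+\int_\R|p|^2\Big).
\end{equation}
\item[$(ii)$] We have $|\xi|^3(|v(\xi)|-M)_+^2\le C(\beta)I$. If $d=1$, then $|\xi|^3X(\xi)^2\le C(\beta)I$.
\item[$(iii)$] For $\pm\xi\ge0$, we have $|R_{v_\pm}(\xi)-T(0)|\le2\sqrt{|\xi|I}$.
\item[$(iv)$] At a local maximum of $|v|$, we have $\sigma(v)\cdot v\le R_0\cdot v+\xi^2\big(1+\frac14|B(v)|^2\big)|v|^2$.
\end{enumerate}
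\end{lem}

\begin{proof}
$(i)$ Let $I_+$ be the part of $I$ that comes from $\xi>0$. Since $E_{v_+}$ vanishes at infinity, \eqref{eq:E} gives $I_+=\int_0^\infty E_{v_+}$. Put $m(\xi)=\int_\xi^\infty X$. Using \eqref{eq:E} again,
\[
\int_0^\infty R_{v_+}\cdot X=T(0)\cdot m(0)-\int_0^\infty2\xi X\cdot m=T(0)\cdot m(0)-\int_0^\infty|m|^2 .
\]
Insert the definition of $E_{v_+}$, use $\int_0^\infty\xi^2|X|^2\le I_+$, and add the analogous inequality for $\xi<0$. With $w=W(v)-W(v_\pm)-\lambda\cdot X$, we obtain
\[
\frac I2+\int_\R w\le(T(0)-\lambda)\cdot(u_+-u_-)+\frac12\int_\R|p|^2 .
\]
By \eqref{eq:coer}, both $w\ge\gamma|X|-C$ and $w\ge-C|X|$ hold. We use the first bound for $|\xi|\le1$ and the second one elsewhere. As $\int_{|\xi|>1}|X|\le\sqrt{2I}$, inequality \eqref{eq:main} follows.

$(ii)$ Let $\xi>0$, and choose $\xi_0\in[\xi/2,\xi]$ with $\xi^3|X(\xi_0)|^2\le8I$. For a unit vector $e$, the function $e\cdot v$ solves a scalar system of the form \eqref{eq:ode} wherever it exceeds $M$. Apply Lemma~\ref{lem:over} to it, with $a_0=\xi_0$ and $k=M+|X(\xi_0)|$. The integral in that lemma is at most $I/\xi_0$, which proves the first bound. If $d=1$, we apply the lemma to $\pm v$ with $k=\pm v_++|X(\xi_0)|$ instead.

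$(iii)$ This follows from \eqref{eq:E} and the Cauchy--Schwarz inequality.

$(iv)$ At such a point $|p|^2+v\cdot\eps p'\le0$. We substitute $\eps p'=\sigma(v)-R_0-\xi^2v-\xi Bp$ and use $\xi v\cdot Bp\le|p|^2+\frac14\xi^2|B|^2|v|^2$.
\end{proof}

\begin{theo}[Existence for tame laws]\label{th:tame}
Let $(\sigma,B)$ be tame. For all small $\eps$, problem \eqref{eq:ode}, \eqref{eq:bc} has a solution. As $\eps\to0$, the quantity $I$ stays bounded, $\int_\R|p|^2\to0$, and $r\to0$ in $L^1_{\rm loc}(\R)$.
\end{theo}

\begin{proof}
For $0\le\theta\le1$, consider the tame pairs $\sigma_\theta(v)=(1-\theta)Lv+\theta\sigma(v)$ and $B_\theta=(1-\theta)\beta\,{\rm Id}+\theta B$. We first bound all solutions of the corresponding problems, with constants that do not depend on $\theta$ or $\eps$.

On $[1,2]$ we have $R_{v_+}=\sigma_\theta(v)-r-\xi^2X$, and Lemma~\ref{lem:local} gives $\int_1^2|r|\le C\sqrt I$. Integrating over this interval and using Lemma~\ref{lem:apriori}$(iii)$, we find
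\[
|T(0)|+\sup_{[-1,1]}|R_0|\le C(1+\sqrt I).
\]
Fix $\delta_0\in(0,1)$ such that $\delta_0^2(1+\frac14\sup|B|^2)\le L/2$. We bound $|v|$ by Lemma~\ref{lem:apriori}$(ii)$ for $|\xi|\ge\delta_0$, and by Lemma~\ref{lem:apriori}$(iv)$ at a maximum point in $(-\delta_0,\delta_0)$. This yields $\sup|v|\le C(1+\sqrt I)$. The same bound then holds on $[-1,1]$ for $T$, for $r$ and, by Lemma~\ref{lem:local}, for $p$. Hence
\begin{equation}\label{eq:p2}
\int_\R|p|^2\le C\eps^{1/3}(1+I)+\int_{|\xi|\ge\eps^{1/3}}|p|^2\le C\eps^{1/3}(1+I).
\end{equation}
For small $\eps$, \eqref{eq:main} now shows that $I\le C$. In particular, $(v,p,T)(0)$ is bounded.

Consider next the shooting map
\[
F_\theta:\R^{3d}\to\R^{3d},\qquad (v,p,T)(0)\longmapsto\Big(v(-\infty),\,v(+\infty),\,-\int_\R\xi v'\,d\xi\Big).
\]
By Lemma~\ref{lem:decay}, it is jointly continuous in $\theta$ and in the initial values. Condition \eqref{eq:bc} means that $F_\theta=(v_-,v_+,u_+-u_-)$, and we have shown that the solutions of this equation stay in a fixed ball. The map $F_0$ is linear. Applying our bound to the zero data shows that its kernel is bounded for small $\eps$, hence trivial. The Brouwer degree of $F_0$ on a large ball is therefore $\pm1$, and so is that of $F_1$. This gives a solution. The remaining claims follow from \eqref{eq:p2} and Lemma~\ref{lem:local}.
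\end{proof}

\section{Uniform bounds}\label{sec:bounds}

We now replace the given law by tame ones, and show that the solutions never reach the region where it has been modified.

\begin{theo}[Confinement]\label{th:confine}
Under the hypotheses of Theorem~\ref{th:solid} or~\ref{th:fluid}, there are $\eps_n\to0$ and solutions $(v_n,p_n,T_n)$ of \eqref{eq:ode}, \eqref{eq:bc} such that all $v_n$ take values in one compact set $K\subset\O$. Moreover, $I$ and $T_n(0)$ are bounded, $p_n\to0$ and $r_n\to0$ in $L^1_{\rm loc}$, and $v_n(\xi)\to v_\pm$ for large $\pm\xi$.
\end{theo}

\begin{proof}
We first define tame pairs $(\sigma_n,B_n)$. Under \eqref{H2}, take smooth functions with values in $[0,1]$ such that $\chi_n(v)=1$ for $|v|\le n+1$, $\chi_n(v)=0$ for $|v|\ge n+2$, $\psi_n=0$ on $[0,n]$, and $\psi_n=1$ on $[n+1,\infty)$. Put
\[
W_n(v)=\chi_n(v)W(v)+L_n\int_0^{|v|}t\psi_n(t)\,dt,\qquad B_n=\chi_nB+(1-\chi_n)\beta\,{\rm Id} .
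\]
If $L_n$ is large enough, then
\begin{equation}\label{eq:super}
\sigma_n(v)\cdot v\ge\min\{\sigma(v)\cdot v,\ n|v|^2\}.
\end{equation}
Under \eqref{H3}--\eqref{H4}, choose $k_\pm\in\O$ such that $v_-,v_+\in(k_-,k_+)$, $\sigma$ increases on $(\alpha,k_-]$ and on $[k_+,\omega)$, and $\sigma(k_-)<\sigma(k_+)$. Let $(\sigma_n,B_n)$ agree with $(\sigma,B)$ on compact intervals that exhaust $\O$, with $\sigma_n$ nondecreasing on $(-\infty,k_-]$ and on $[k_+,\infty)$. In both cases \eqref{eq:coer} holds with $\lambda$ and $\gamma$ independent of $n$.

\medskip\noindent
{\it Step 1: bounds on $I$ and on the speeds.} Fix $\eta>0$ so that the closed balls of radius $2\eta$ about $v_\pm$ lie in $\O$. Let $S_0$ be given by Lemma~\ref{lem:decay} for the bounds of $B$ and $D\sigma$ on these balls. For the solution given by Theorem~\ref{th:tame} for $(\sigma_n,B_n)$, set
\[
S=\max\{S_0,(2I/\eta^2)^{1/3}\}.
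\]
For fixed $n$, this number stays bounded as $\eps\to0$. We may thus choose $\eps_n\le1/n$ such that
\[
\int_\R|p|^2+\int_{|\xi|\le2S+n}\big(|p|+|r|\big)\le\frac1n .
\]
The set $\{|X|\le\eta\}$ fills at least half of $[S,2S]$, so it contains a point $\xi_0$ where $|p|+|r|\le2/n$. By Lemma~\ref{lem:decay} and a continuation argument, $|v-v(\xi_0)|\le C/n$ on $[\xi_0,\infty)$ for large $n$. Hence $|v-v_+|\le C/n$ there. Furthermore $|R_{v_+}(\xi_0)|\le CS^2$, and Lemma~\ref{lem:apriori}$(iii)$ gives $|T(0)|\le C(1+I^{2/3})$.

Inserting this in \eqref{eq:main}, we see that $I$, $T(0)$ and $\int|X|$ are bounded independently of $n$. Thus $S$ is bounded, and there is $S_1$ such that $v_n\to v_\pm$ uniformly for $\pm\xi\ge S_1$. It remains to confine $v_n$ on $[-S_1,S_1]$. Once this is done, $v_n$ solves the unmodified system for large $n$.

\medskip\noindent
{\it Step 2: solids.} If $|v_n|$ attains its maximum in $[-S_1,S_1]$, then Lemma~\ref{lem:apriori}$(iii)$--$(iv)$ gives $\sigma_n(v_n)\cdot v_n\le C(1+|v_n|^2)$ at that point. By \eqref{H2} and \eqref{eq:super}, the maximum is bounded.

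\medskip\noindent
{\it Step 3: fluids.} Since $T=R_{v_\pm}+\xi^2X$, Lemma~\ref{lem:apriori}$(ii)$--$(iii)$ gives
\begin{equation}\label{eq:T}
|X(\xi)|\le C|\xi|^{-3/2},\qquad |T_n(\xi)-T_n(0)|\le C|\xi|^{1/2}.
\end{equation}
The two ends of $\O$ play the same role. Suppose then that, along a subsequence, $\liminf_n\max v_n\ge\omega$. We may assume that the maximum is attained at $\xi_n\in[0,S_1]$ and that $T_n(0)\to T_*$. At $\xi_n$ we have $\sigma_n(v_n)\le T_n$. Hence $\sigma(\omega)$ is finite, and \eqref{H4} forces $\omega=\infty$. By \eqref{eq:T}, it follows that $\xi_n\to0$ and $T_*\ge\sigma(\infty)$.

Thanks to \eqref{H4}, we can fix $N>k_+$ such that
\begin{equation}\label{eq:N}
\int_k^N(T_*-\sigma)\ge2\qquad\text{for all }k\in[k_-,k_+].
\end{equation}
We claim that, for some $\delta>0$ and all large $n$,
\begin{equation}\label{eq:claim}
v_n>N\quad\text{on }[\xi_n,\delta/2].
\end{equation}
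Set $2\kappa=T_*-\sigma(N)>0$. For small $\delta$ and large $n$, we have $|T_n-T_*|\le C\sqrt\delta\le\kappa$ on $[0,\delta]$. So $r_n\le-\kappa$ at the points of this interval where $v_n\in[k_+,N]$ or $v_n\le k_-$. At such a point, $p_n=0$ implies $p_n'<0$.

If \eqref{eq:claim} fails, let $\xi'\in(\xi_n,\delta/2]$ be the first point after $\xi_n$ where $v_n=N$. Then $p_n<0$ just after $\xi'$. As long as $p_n<0$, $v_n\ge k_-$ and $\xi\le\delta$, we may regard $y=p_n^2/2$ as a function of $v$, and
\[
-\frac{dy}{dv}=T_n-\sigma(v)-\xi B(v)|p_n|\ge T_*-\sigma(v)-C\sqrt\delta\,(1+y).
\]
If $\delta$ is small, Gronwall's inequality and \eqref{eq:N} give $y\ge1$ whenever $v\in[k_-,k_+]$. Therefore $p_n$ cannot return to zero on $(\xi',\delta]$. At each point of this interval, either $|r_n|\ge\kappa$ or $|p_n|\ge1$. This contradicts the choice of $\eps_n$, and \eqref{eq:claim} is proved.

Finally, let $m>0$ be a bound for $\int|X|$. By \eqref{eq:E} and \eqref{eq:claim}, $T_n(\xi)\ge T_n(0)-2m\xi$ on $[\xi_n,\delta/2]$. Along a subsequence $r_n\to0$ almost everywhere, so that
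\[
\liminf_{n\to\infty}\sigma_n(v_n(\xi))\ge\sigma(\infty)-2m\xi\qquad\text{for almost every }\xi\in(0,\delta/2).
\]
For such $\xi$, we get $\liminf v_n(\xi)\ge k$ whenever $k>N$ and $\sigma(\infty)-\sigma(k)>2m\xi$. Fatou's lemma yields
\[
m\ge\int_N^\infty\min\Big\{\frac\delta2,\frac{\sigma(\infty)-\sigma(k)}{2m}\Big\}\,dk .
\]
The right-hand side is infinite by \eqref{H4}, a contradiction.
\end{proof}

\section{Existence of Riemann solutions}\label{sec:limit}

The first part of this section applies to both models. We take $P=(0,\infty)$ for \eqref{eq:vc}, and $P=(-S,\infty)$ with some $S>0$ for \eqref{eq:kdv}, so that $a>0$ and $c'>0$ on $P$. We assume \eqref{H1} and either \eqref{H2} or \eqref{H3}. We are given solutions of \eqref{eq:ode} on $\overline P$, with $\eps_n\to0$, such that $v_n$ takes values in a compact set $K\subset\O$ and $T_n$ is bounded at one point.

By \eqref{eq:E}, the functions $T_n-cv_n$ are locally uniformly Lipschitz. Along a subsequence they converge locally uniformly to a function $\rho$. By Lemma~\ref{lem:local}, $p_n$ and $\eps_np_n'$ are locally bounded. Then \eqref{eq:E} shows that the measures $\eps_n^{-1}aB(v_n)p_n\cdot p_n\,d\xi$ are locally bounded. We may assume that they converge weakly to a measure $\mu$, and that $v_n$ converges at all rational points of $P$. Set
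\[
V_\xi(k)=\rho(\xi)\cdot k+\tfrac12c(\xi)|k|^2-W(k),\qquad Z(\xi)=\{k\in K:\ \sigma(k)=c(\xi)k+\rho(\xi)\}.
\]
The set $Z(\xi)$ consists of the critical points of $V_\xi$ in $K$. It is finite by \eqref{H2} or \eqref{H3}.

\begin{prop}[Convergence]\label{prop:conv}
At every $\xi\in P$ which is not an atom of $\mu$, $(v_n,p_n)(\xi)$ converges to a limit $(v(\xi),0)$. The function $v$ has one-sided limits $v(\xi\pm)\in Z(\xi)$ at every $\xi\in P$. For \eqref{eq:vc}, the limit $v(0+)\in Z(0)$ exists as well.
\end{prop}

\begin{proof}
Fix $\xi_0\in\overline P$ and a small $\eta>0$. There are $\delta,c_0>0$ such that, for $\xi\in P$ with $|\xi-\xi_0|<\delta$, and along any subsequence,
\begin{equation}\label{eq:atom}
\xi_n\to\xi\ \text{ and }\ {\rm dist}\big(v_n(\xi_n),Z(\xi_0)\big)\ge\eta\quad\Longrightarrow\quad\mu(\{\xi\})\ge c_0\,a(\xi).
\end{equation}
Indeed, since $p_n$ is bounded, this distance stays above $\eta/2$ on an interval $J_n$ of length $\tau\eps_n$, where $\tau>0$ is fixed. If $\delta$ is small, $|r_n|$ is bounded below on $J_n$. Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality then bound $\eps_n^{-1}\int_{J_n}|p_n|^2$ from below.

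Let $\xi_0\in P$. After reducing $\delta$, no point of $(\xi_0,\xi_0+\delta)$ is an atom as large as in \eqref{eq:atom}. On each compact subinterval, $v_n$ therefore stays within $\eta$ of a single point of $Z(\xi_0)$ for large $n$. This point depends neither on $n$ nor on the subinterval, because $v_n$ converges at rational points. The same holds to the left of $\xi_0$, and on a full neighborhood if $\xi_0$ is not an atom. As $\eta$ is arbitrary, this gives the convergence of $v_n$ and the one-sided limits. If $\xi_0$ is not an atom, the oscillation of $v_n$ on $[\xi_0,\xi_0+\eps_n]$ tends to zero. Since $\eps_np_n'$ is bounded, we get $p_n(\xi_0)\to0$.

It remains to treat $\xi_0=0$ for \eqref{eq:vc}, where the damping vanishes. Passing to the limit in \eqref{eq:E}, we see that $\Lambda(\xi)=V_\xi(v(\xi))$ satisfies
\[
\mu\big((\xi_1,\xi_2)\big)+\int_{\xi_1}^{\xi_2}\xi|v|^2=\Lambda(\xi_1)-\Lambda(\xi_2)
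\]
whenever $0<\xi_1<\xi_2$ are not atoms. So $\Lambda$ is monotone. Since $\rho(\xi)-\rho(0)=O(\xi^2)$, we also have $V_\xi-V_0=O(\xi^2)$ on $K$ and $\nabla V_0(v(\xi))=O(\xi^2)$. In particular, $v(\xi)$ approaches $Z(0)$ as $\xi\to0$. Near each $z\in Z(0)$,
\[
|V_0(k)-V_0(z)|\le C|\nabla V_0(k)| .
\]
Under \eqref{H3}, this holds because $V_0'$ is monotone on each side of $z$. Under \eqref{H2}, it follows from \L ojasiewicz's inequality~\cite{Loj}: if $V$ is real analytic, then $|V-V(z)|^\theta\le C|\nabla V|$ near $z$ for some $\theta\in(0,1)$.

Thus $\Lambda(\xi)$ lies within $C\xi^2$ of the finite set $V_0(Z(0))$. Since $\Lambda$ has a limit at $0$, we obtain $|\Lambda(\xi)-\Lambda(0+)|\le C\xi^2$, and so $\mu((0,\xi])\le C\xi^2$. For small $\xi$ this is less than $c_0a(\xi)=c_0\xi$. We can therefore use \eqref{eq:atom} as before.
\end{proof}

We have $\rho'=-c'v$ almost everywhere. Suppose that $c(\xi_0)$ is not an eigenvalue of $D\sigma(v(\xi_0+))$. The implicit function theorem, applied to $\sigma(v)=cv+\rho$, shows that $v$ is Lipschitz to the right of $\xi_0$, with $(D\sigma(v)-c)v'=0$. The same argument works on the left. Hence
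\begin{equation}\label{eq:const}
c(\xi_0)\notin{\rm spec}\,D\sigma(v(\xi_0\pm))\quad\Longrightarrow\quad v\text{ is constant near $\xi_0$ on that side.}
\end{equation}
We next resolve the jumps by rescaling, as in~\cite{Daf74,Tz96}.

\begin{prop}[Admissibility of jumps]\label{prop:chain}
If $s\in P$ and $v(s-)\ne v(s+)$, then the jump is admissible, with profiles in $K$, and $V_s(v(s+))<V_s(v(s-))$.
\end{prop}

\begin{proof}
If $t_n\to s$, then $v_n(t_n+\eps_n\,\cdot)$ converges in $C^1_{\rm loc}$, along a subsequence, to a solution $\phi:\R\to K$ of
\[
\phi''+a(s)B(\phi)\phi'=-\nabla V_s(\phi).
\]
This is \eqref{eq:tw}. Along a nonconstant solution, $\frac12|\phi'|^2+V_s(\phi)$ strictly decreases. As $Z(s)$ is finite, LaSalle's principle shows that such a solution is a profile between two points of $Z(s)$, and that $V_s$ is lower at the second one.

Fix disjoint closed balls about the points $(z,0)$, $z\in Z(s)$, and put $y_0=v(s-)$. Suppose that $(v_n,p_n)(\xi_n)\to(y_i,0)$ for some $\xi_n\to s$. For $i=0$, such points exist by a diagonal argument. If $y_i\ne v(s+)$, the orbit leaves the ball about $(y_i,0)$ at a first time $t_n>\xi_n$, and $t_n\to s$ by Proposition~\ref{prop:conv}. By continuous dependence, $(t_n-\xi_n)/\eps_n\to\infty$. The limit centered at $t_n$ is thus a nonconstant solution whose past stays in the ball. It is a profile from $y_i$ to some $y_{i+1}$. Another diagonal argument gives points converging to $s$ at which $(v_n,p_n)$ tends to $(y_{i+1},0)$.

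We repeat this construction. Since $V_s(y_i)$ strictly decreases, it stops after finitely many steps, and it can only stop at $v(s+)$.
\end{proof}

\begin{prop}[Finiteness of the fan]\label{prop:finite}
Assume \eqref{H3}. There is $\xi_f\in\overline P$ such that $v$ is constant on $(\xi_f,\infty)$ and
\begin{equation}\label{eq:saddle}
\sigma'(v(\xi\pm))\ge c(\xi)\qquad\text{for }\xi\in P,\ \xi<\xi_f .
\end{equation}
If $v$ has a limit at $\inf P$, then it is a finite fan on $P$.
\end{prop}

\begin{proof}
If $\sigma'(v(\xi-))<c(\xi)$, then $v(\xi-)$ is a strict local minimum of $V_\xi$. No nonconstant profile can leave it, so there is no jump at $\xi$. Since $c$ increases, this fact and \eqref{eq:const} show that $v$ remains constant once $\sigma'(v(\xi\pm))<c(\xi)$. This happens for large $\xi$, and we let $\xi_f$ be the infimum of such points.

Suppose that jumps at speeds $s_j<\xi_f$ accumulate monotonically at some $\xi_0$. Their end states converge to a common limit $z$. The mean value of $\sigma'$ between the two end states equals $c(s_j)$, so $\sigma'(z)=c(\xi_0)$. By \eqref{eq:saddle}, this mean does not exceed the value of $\sigma'$ at either end. Since $\sigma'$ is strictly monotone on each side of $z$, it follows for large $j$ that $z$ lies strictly between the end states and minimizes $\sigma'$ there. In particular $c(s_j)>c(\xi_0)$, so the sequence $s_j$ decreases. Passing to a subsequence, we may assume that $v(s_j-)<z<v(s_j+)$ for all $j$, the other case being symmetric.

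Take $k=v(s_j-)$. By Proposition~\ref{prop:chain}, at a point just to the right of $s_j$ which is not an atom, we have $E_k<0$ and $v_n>k$ for large $n$. As $E_k$ is nonincreasing, and is nonnegative when $v_n=k$, the solution never returns to $k$. Thus $v\ge v(s_j-)$ on $(s_j,\infty)$. Letting $j\to\infty$ gives $v\ge z$ on $(\xi_0,\infty)$, which contradicts $v(s_1-)<z$. So there are finitely many jumps.

Consider finally an interval without jumps to the left of $\xi_f$. If $\sigma'(v)>c$ at one of its points, then \eqref{eq:const} and the monotonicity of $c$ show that $v$ is constant on the whole part to the left of that point. The interval therefore consists of a part where $v$ is constant, followed by a part where $\sigma'(v)=c$. On the latter, $v$ is continuous and injective, hence strictly monotone.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:solid} and~\ref{th:fluid}]
Apply the above results on both half-lines to the sequence of Theorem~\ref{th:confine}. Then $v_n\to v$ almost everywhere, and $v=v_\pm$ for large $\pm\xi$. Since $\int_{|\xi|>A}|X|\le\sqrt{2I/A}$, we can pass to the limit in \eqref{eq:bc} and \eqref{eq:u}. Thus $u_n\to u$ almost everywhere and locally boundedly, $u$ has one-sided limits, and $u=u_\pm$ for large $\pm\xi$. Moreover, $T_n\to\sigma(v)$ in $L^1_{\rm loc}$. We obtain
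\[
\xi v'+u'=0,\qquad \xi u'+\sigma(v)'=0
\]
in the sense of distributions on $\R$, which is \eqref{eq:sys}. Inequality \eqref{eq:entropy} is the limit of
\[
-\xi\big(\tfrac12|u_n|^2+W(v_n)\big)'-(T_n\cdot u_n)'=-\xi\big(\tfrac12|p_n|^2\big)'-\frac{\xi^2}{\eps_n}B(v_n)p_n\cdot p_n .
\]

The jumps with nonzero speed are admissible by Proposition~\ref{prop:chain}. At $\xi=0$ we have $\sigma(v(0\pm))=\rho(0)$. Choose $\delta_n\to0$ so slowly that $v_n(\pm\delta_n)\to v(0\pm)$. A subsequence of the connected sets $v_n([-\delta_n,\delta_n])$ converges in the Hausdorff distance to a compact connected set that contains $v(0\pm)$. Each of its points is the limit of $v_n(t_n)$ for some $t_n\to0$. Rescaling about $t_n$ gives a solution of \eqref{eq:tw} with $s=0$ which passes through this point and stays in $K$. So a stationary jump is admissible as well. Together with \eqref{eq:const} and Proposition~\ref{prop:finite}, this proves everything but the last claim of Theorem~\ref{th:fluid}.

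In that situation $\sigma'(v(0\pm))\ge0$, either by \eqref{eq:saddle} or because $v(0\pm)=v_\pm$. If these two states differ, call them $z_1<z_2$. They lie on different increasing branches of $\sigma$, so $\sigma<\rho(0)$ below $z_1$ and $\sigma>\rho(0)$ above $z_2$. Every solution $\phi:\R\to K$ of $\phi''=-V_0'(\phi)$ therefore stays in $[z_1,z_2]$. On this interval $V_0$ first strictly decreases and then strictly increases, one of the two parts being possibly empty. If $\phi$ is not constant, conservation of energy gives
\[
V_0(\phi)\le V_0(\inf\phi)=V_0(\sup\phi)\le\min\{V_0(z_1),V_0(z_2)\}.
\]
By admissibility, such solutions pass through all but finitely many points of $[z_1,z_2]$. Hence $V_0(z_1)=V_0(z_2)$, which is the equal-area rule. As $V_0$ is strictly smaller between the two states, they are joined by a profile.
\end{proof}

\section{The scalar equation}\label{sec:scalar}

For \eqref{eq:kdv}, a single shooting parameter is enough.

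\begin{proof}[Proof of Theorem~\ref{th:scalar}]
Changing $v$ into $-v$ if necessary, we assume that $h=v_+-v_->0$. Put $v^\sharp=v_++\beta^{-1}h\sqrt{\varpi/2}$. We modify $\sigma$ and $B$ outside a neighborhood of $[v_-,v^\sharp]$ so that $\sigma'$ and $B$ become bounded while \eqref{H1} and \eqref{H3} still hold. Let $S=1+\sup|\sigma'|$. For $\lambda\ge0$, we solve \eqref{eq:ode}, with $(a,c)=(1,\xi)$, on $[-S,\infty)$ from the initial values
\[
v(-S)=v_-+\lambda,\qquad p(-S)=0,\qquad R_{v_-}(-S)=\sigma(v_-).
\]
By Lemma~\ref{lem:decay}, the limit $k(\lambda)=v(\infty)$ exists and is continuous in $\lambda$, and $k(0)=v_-$. Our choice of $S$ gives $E_{v_-}(-S)\le-\lambda^2/2$. If $\lambda>0$, then $E_{v_-}$ stays negative, so that $v>v_-$ and $k(\lambda)\ge v_-$.

Suppose that $k=k(\lambda)\le v_+$. At $\xi=-S$, the difference $E_k-E_{v_-}$ depends only on $k$ and is bounded. Since $E_k(\infty)=0$, \eqref{eq:E} gives
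\begin{equation}\label{eq:scal}
\frac{\lambda^2}2+D+\frac12\int_{-S}^\infty(v-k)^2\le C,\qquad D:=\int_{-S}^\infty\frac1\eps B(v)p^2,
\end{equation}
with $C$ independent of $\lambda$ and $\eps$. Hence $k(\lambda)>v_+$ for large $\lambda$, and we can choose $\lambda>0$ with $k(\lambda)=v_+$. By \eqref{eq:scal} and Lemma~\ref{lem:over}, these solutions are bounded uniformly in $\eps$.

We now apply Section~\ref{sec:limit} along a sequence $\eps_n\to0$. For $-S\le\xi<-S+1$ the set $Z(\xi)$ is a single point, and $Z(-S)=\{v_-\}$. By \eqref{eq:const}, the limit $v$ equals $v_-$ on this interval. There $E_{v_-}\to0$, so $\lambda_n\to0$. By \eqref{eq:scal} and Fatou's lemma, $v=v_+$ on $(\xi_f,\infty)$. Extend $v$ by $v_-$ to the left of $-S$. The relations $\sigma(v)=\xi v+\rho$ and $\rho'=-v$ show that it is a weak solution. It is admissible and is a finite fan by Propositions~\ref{prop:chain} and~\ref{prop:finite}.

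It remains to show that $\limsup_n\sup v_n\le v^\sharp$, for then the modification of $\sigma$ and $B$ plays no role. By \eqref{eq:E}, the function $G=E_{v_-}-\frac h2\big(R_{v_-}-\sigma(v_-)\big)$ satisfies
\[
G(-S)\le0,\qquad G'=-\frac1\eps B(v)p^2+\frac12(v-v_-)(v_+-v).
\]
Fix $\xi_1>\xi_f$ which is not an atom. As $n\to\infty$, the part of $D$ beyond $\xi_1$ is at most $E_{v_+}(\xi_1)\to0$, while
\[
G(\xi_1)\longrightarrow\frac h2\big(\sigma(v_-)+\sigma(v_+)\big)-\int_{v_-}^{v_+}\sigma\ \ge\ -\frac{\varpi h^2}8 .
\]
Consequently,
\[
\limsup_{n\to\infty}D\le\frac{\varpi h^2}8+\frac{h^2}8\,\big|\{\xi:\ v_-<v(\xi)<v_+\}\big| .
\]
On this last set, $\xi\le\sigma'(v)$ almost everywhere by \eqref{eq:saddle}. Also, $R_{v_-}$ is nonincreasing, so $\sigma(v)-\xi(v-v_-)\le\sigma(v_-)$. Hence $\xi$ lies between the minimum and the maximum of $\sigma'$ on $[v_-,v_+]$, and the set has measure at most $\varpi$. We conclude that $\limsup D\le\varpi h^2/4$. Since $\lambda_n\to0$, Lemma~\ref{lem:over} applies with $k=v_+$ and gives $\limsup_n\sup v_n\le v^\sharp$.
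\end{proof}

\end{document}
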